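\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Finite ASEP via two moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borodin and Bufetov on the KPZ limit of ASEP with finitely many particles and Mallows initial condition. The proof involves only the single-species ASEP, and it needs no formula for the distribution of the height function. Its one estimate comes from linear recursions for a mean and a variance. As a complement, we show that the limit is the same when the particles start from consecutive sites.
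\end{abstract}

\maketitle

\section{Introduction}

The asymmetric simple exclusion process (ASEP) describes particles on $\Z$, at most one per site, that attempt nearest-neighbor jumps at rate $1$ to the right and at rate $q<1$ to the left. Its best understood non-stationary initial condition is the step, in which the occupied sites are those of $\Z_{\le 0}$. In the weakly asymmetric limit $q\to1$, the fluctuations of the height function of this process converge to the narrow wedge solution of the Kardar-Parisi-Zhang (KPZ) equation.

Borodin and Bufetov \cite{BB} found what becomes of this limit when only $K$ particles are present. They pick the $K$ particles out of the step configuration with the help of a Mallows permutation, and tune $K$ so that the last of them are passing the origin at the time of observation. Their main result, \cite[Theorem 5.8]{BB}, says that the limit $\hat\xi$ for the step is then replaced by $\ln(e^{\hat\xi}+e^c)$, where $c$ is the tuning parameter. Their proof, the only one we know of, runs an ASEP with infinitely many colors, computes the exact distribution of the height function of a Mallows permutation, and extracts from it a locally uniform law of large numbers by estimating ratios of consecutive probabilities.

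In this note we give a simpler proof, which also explains the form of the answer. In the Hopf-Cole variable $q^{\mathrm{height}}$, passing to $K$ particles essentially amounts to adding the constant $q^K$. More precisely, for all $q$ and $K$, and at any time and site, the height $h$ of the step process and the height $h'$ of the $K$-particle process can be coupled so that
\begin{equation}
\label{eq:intro}
\E\left(\frac{q^{h'}}{q^K+(1-q^K)\,q^{h}}-1\right)^2\le\frac{1-q}{4q}.
\end{equation}
The right-hand side vanishes as $q\to1$, and the theorem follows by taking logarithms.

The proof of \eqref{eq:intro} has two steps. First, we compute a mean and bound a variance for the Markov chain that picks the $K$ particles (Section \ref{sec:mallows}). This replaces both the exact distribution and its asymptotic analysis. Second, we check that picking the particles commutes with the update of a single bond (Section \ref{sec:asep}). This replaces the colored process. The theorem is deduced in Section \ref{sec:asymp}. The only asymptotic result we quote is the limit theorem for the step, which defines $\hat\xi$. The last subsection, on which nothing else depends, extends the theorem to a deterministic block of $K$ particles.

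The plan of comparing the two processes, and the distributional identity that makes it possible, are due to \cite{BB}. We reprove that identity as a form of the self-duality of ASEP discovered by Sch\"utz \cite{S}; see \cite{BCS} for a proof of self-duality through the generator. The detailed balance relation behind it is the one used in \cite[Proposition 3.1]{BB}, and earlier, for labels of particles, in \cite{BS} and \cite{ABJ}. The variable $q^{h}$ goes back to G\"artner \cite{G}.

\section{The Mallows measure}
\label{sec:mallows}

\subsection{Definition and the selection rule}

Fix $0<q<1$ and an integer $K\ge1$, and write $\N=\{1,2,\dots\}$. We define the \emph{Mallows permutation} $w$ of $\N$ by the sampling procedure of Gnedin-Olshanski \cite[Section 4]{GO}. Take independent $\N$-valued random variables $g_1,g_2,\dots$ with $\Prob(g_i>n)=q^n$, and let $w(i)$ be the $g_i$-th smallest element of $\N\setminus\{w(1),\dots,w(i-1)\}$.

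We only need the $K$-element set $A:=\{i: w(i)\le K\}$. If $n$ of the numbers $1,\dots,K$ are still unused before step $i$, then they are the $n$ smallest unused numbers, so $i\in A$ exactly when $g_i\le n$. Thus, as noted in \cite{BB}, the set $A$ is produced by the following \emph{selection rule}.

\begin{quote}
Inspect $i=1,2,\dots$ in turn. When $n$ elements remain to be selected, skip $i$ with probability $q^n$ and select it with probability $1-q^n$. Initially $n=K$.
\end{quote}

Skipping $i$ and then selecting $i+1$ has probability $q^n(1-q^n)$, while selecting $i$ and then skipping $i+1$ has probability $(1-q^n)q^{n-1}$. Both leave $n-1$ elements to be selected. Hence, for any $B\subset\N\setminus\{i,i+1\}$ with $K-1$ elements,
\begin{equation}
\label{eq:balance}
\Prob\left(A=B\cup\{i+1\}\right)=q\,\Prob\left(A=B\cup\{i\}\right).
\end{equation}

\subsection{One-point height function}

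For $L\in\Z_{\ge0}$ set
$$
f_L:=|A\cap[1,L]|,\qquad m(L):=q^K+(1-q^K)\,q^L.
$$

\begin{proposition}
\label{prop:moments}
For any $L\in\Z_{\ge0}$ we have $\E\, q^{f_L}=m(L)$ and
\begin{equation}
\label{eq:variance}
\E\left(\frac{q^{f_L}}{m(L)}-1\right)^2\le\frac{1-q}{4q}.
\end{equation}
\end{proposition}

\begin{proof}
Let $U_L:=q^{f_L-K}$. By the selection rule, $U_{L+1}$ equals $U_L$ with conditional probability $1/U_L$, and equals $qU_L$ otherwise. Therefore,
$$
\E\left(U_{L+1}-1\mid U_L\right)=q\,(U_L-1),\qquad
\Var\left(U_{L+1}\mid U_L\right)=(1-q)^2\,(U_L-1).
$$
For $a_L:=\E\, U_L-1$ and $v_L:=\Var\, U_L$ this gives, by the law of total variance,
$$
a_{L+1}=q\,a_L,\qquad v_{L+1}=q^2v_L+(1-q)^2a_L,\qquad a_0=q^{-K}-1,\quad v_0=0.
$$
The first recursion yields $\E\, q^{f_L}=q^K(1+q^La_0)=m(L)$. The second one yields $v_L\le\frac{1-q}{q}\,a_L$ by induction, since this bound implies $v_{L+1}\le(1-q)\,a_L=\frac{1-q}{q}\,a_{L+1}$. The left-hand side of \eqref{eq:variance} equals $v_L/(1+a_L)^2$, and $(1+a_L)^2\ge 4a_L$.
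\end{proof}

\begin{remark}
If $1/q$ is a prime power, then $f_L$ is distributed as the rank of a uniformly random $K\times L$ matrix over the field with $1/q$ elements, and $U_L$ as the size of its left kernel. In that setting the moments of $U_L$ are classical; see \cite{FG} for more on this distribution.
\end{remark}

\section{Mallows selection of ASEP particles}
\label{sec:asep}

\subsection{Single-species ASEP}

We identify a configuration with the set of its occupied sites. For $z\in\Z$, let $T_z$ be the stochastic matrix of the following \emph{update} of the bond $\{z,z+1\}$. If only $z$ is occupied, its particle moves to $z+1$. If only $z+1$ is occupied, its particle moves to $z$ with probability $q$. In the other cases nothing happens. ASEP is the Markov process with generator
$$
\LL:=\sum_{z\in\Z}(T_z-I).
$$
Our configurations will either have $K$ elements or differ from $S:=\Z_{\le0}$ at finitely many sites. In both cases the state space is countable, and the process does not explode, because a jump raises the total jump rate by a bounded amount.

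For an initial configuration $X$, the \emph{height function} $h_{t,X}(x)$ is the number of particles in $[x,+\infty)$ at time $t$. We write $S_t$ for the state at time $t$ of the ASEP started from $S$, and abbreviate $h_t:=h_{t,S}$.

\subsection{Mallows selection}

For an infinite configuration $X=\{x_1>x_2>\dots\}$ and a $K$-element set $Y\subset\Z$, define
$$
\hat X_K:=\{x_i: i\in A\},\qquad \Lambda(X,Y):=\Prob\bigl(\hat X_K=Y\bigr).
$$
In the language of \cite{BB}, $\hat X_K$ consists of the particles that receive the colors $1,\dots,K$ in the Mallows coloring of $X$. In particular, $\hat S_K$ is the initial condition studied there. The set $A$ is always taken independent of the dynamics.

\begin{lemma}
\label{lem:commute}
For any $z\in\Z$ we have $T_z\Lambda=\Lambda T_z$.
\end{lemma}

\begin{proof}
The claim is that updating $X$ and then selecting gives the same distribution as selecting from $X$ and then updating.

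Suppose that $X$ has at most one particle on the bond. The update does not change the numbering of the particles. If the particle on the bond is selected, it jumps with the same probability in both procedures. Otherwise, both procedures return $\hat X_K$.

Suppose now that $z+1=x_i$ and $z=x_{i+1}$. The update fixes $X$, so we must check that it preserves the distribution of $\hat X_K$. It only acts within pairs of $K$-element sets that differ by moving one particle across the bond. By \eqref{eq:balance}, the set with this particle at $z$ is $q$ times as likely as the set with this particle at $z+1$. The update turns the former into the latter with probability $1$, and the latter into the former with probability $q$. Thus the two flows cancel.
\end{proof}

\subsection{Distributional identity}

\begin{theorem}
\label{th:identity}
At any time $t\ge0$, the ASEP started from $\hat S_K$ is distributed as the Mallows selection from $S_t$. In particular, for any $x\in\R$,
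\begin{equation}
\label{eq:identity}
h_{t,\hat S_K}(x)\stackrel{d}{=}f_{h_t(x)},
\end{equation}
where $(f_L)_{L\ge0}$ is independent of $h_t(x)$.
\end{theorem}

\begin{proof}
Summing Lemma \ref{lem:commute} over $z$ gives $\LL\Lambda=\Lambda\LL$. On $K$-element sets, each column of $\LL$ has finitely many nonzero entries, and their absolute values add up to at most $4K$. So the functions $\Lambda(\cdot,Y)$ and $(\LL\Lambda)(\cdot,Y)$ are bounded, and Dynkin's formula shows that $p_t(Y):=\E\,\Lambda(S_t,Y)$ satisfies
$$
p_t(Y)=p_0(Y)+\int_0^t\E\,(\Lambda\LL)(S_s,Y)\,ds=p_0(Y)+\int_0^t(p_s\LL)(Y)\,ds.
$$
This is the forward Kolmogorov equation of the $K$-particle ASEP, and $p_0$ is the distribution of $\hat S_K$. By the same bound on the columns and Gr\"onwall's inequality, the equation has only one bounded solution. This proves the first claim. Finally, the particles of $S_t$ in $[x,+\infty)$ are those numbered $1,\dots,h_t(x)$, and $f_{h_t(x)}$ of them are selected.
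\end{proof}

Applying Proposition \ref{prop:moments} conditionally on $h=h_t(x)$, we obtain \eqref{eq:intro} with $h'=f_h$.

\begin{remark}
Identity \eqref{eq:identity} is \cite[Theorem 3.3]{BB} for the step. By the selection rule, $\Lambda(X,Y)$ is a constant multiple of $\prod_{y\in Y}\mathbf 1_{y\in X}\,q^{|X\cap[y,+\infty)|}$. This is the duality function of \cite{S}, \cite{BCS}, which explains why no colors are needed.
\end{remark}

\section{Asymptotics}
\label{sec:asymp}

Throughout this section $\hat t>0$ is fixed, $\eps\to0$, and
$$
q=1-\eps,\qquad t=\hat t\,\eps^{-4},\qquad H:=\frac{\hat t}{4}\,\eps^{-3}-\eps^{-1}\ln\eps.
$$

\subsection{Step initial condition}

We quote the following result of Amir-Corwin-Quastel \cite{ACQ}; see also \cite{BG}, \cite{SS}. The normalization is that of \cite[Theorem 11.6]{BO}, which is also used in \cite{BB}.

\begin{theorem}
\label{th:step}
The random variable $\eps\,(H-h_t(0))$ converges in distribution to a real-valued random variable $\hat\xi$.
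\end{theorem}

The limit $\hat\xi$ is a one-point value of the narrow wedge solution of the KPZ equation, suitably normalized. We will not use this description.

\subsection{KPZ type asymptotics for $K$ particles}

We now prove \cite[Theorem 5.8]{BB}. The error term in $K$ accommodates any rounding to an integer.

\begin{theorem}
\label{th:main}
Let $c\in\R$, and let $K=\frac{\hat t}{4}\eps^{-3}-\eps^{-1}\ln\eps-c\,\eps^{-1}+o(\eps^{-1})$. Then
$$
\frac{\hat t}{4\eps^2}-\ln\eps-\eps\,h_{t,\hat S_K}(0)\xrightarrow[\eps\to0]{d}
\ln\left(e^{\hat\xi}+e^c\right)=\hat\xi+\ln\left(1+e^{c-\hat\xi}\right).
$$
\end{theorem}

\begin{proof}
Write $h=h_t(0)$. By \eqref{eq:identity}, the left-hand side is distributed as $\eps\,(H-f_h)$. By \eqref{eq:intro}, the ratio $R:=q^{f_h}/m(h)$ tends to $1$ in probability. We have
$$
q^{f_h-H}=R\cdot\left(q^{K-H}+(1-q^K)\,q^{h-H}\right).
$$
Since $-\ln q\sim\eps$, the choice of $K$ gives $q^{K-H}\to e^c$ and $q^K\to0$, while Theorem \ref{th:step} gives $q^{h-H}\to e^{\hat\xi}$ in distribution. By Slutsky's theorem, $q^{f_h-H}\to e^c+e^{\hat\xi}$ in distribution. It remains to take logarithms and to use $-\ln q\sim\eps$ once more.
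\end{proof}

\subsection{A block of consecutive particles}

The closing remark of \cite{BB} suggests that the limit would change if the $K$ particles started next to each other. In fact it does not, and the mean found in Proposition \ref{prop:moments} is enough to see this.

\begin{proposition}
Theorem \ref{th:main} remains true with $\hat S_K$ replaced by $P:=\{-K+1,\dots,0\}$.
\end{proposition}

\begin{proof}
Run the processes started from $P$ and from $\hat S_K$ under the basic coupling: each bond has one clock for right jumps and one for left jumps, shared by both processes. The two clocks of the bond $\{x-1,x\}$ reset the height $h(x)$ to $\min(h(x-1),h(x+1)+1)$ and to $\max(h(x-1)-1,h(x+1))$, respectively. These maps are monotone, so the inequality $h_{0,\hat S_K}\le h_{0,P}$ persists in time. Set
$$
\Delta:=h_{t,P}(0)-h_{t,\hat S_K}(0)\ge0,\qquad
u_s(x):=\E\left(q^{h_{s,\hat S_K}(x)}-q^{h_{s,P}(x)}\right).
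$$
Since $h_{t,P}(0)\le K$ and $q^{-\Delta}-1\ge\eps\Delta$, we have $\eps\,\E\Delta\le q^{-K}u_t(0)$. It suffices to show that the last quantity tends to $0$.

Consider $F_x:=q^{h(x)}$ as a function of the configuration. It satisfies G\"artner's identity
$$
\LL F_x=(F_{x-1}-F_x)+q\,(F_{x+1}-F_x),
$$
as both sides equal $(1-q)(\eta_x-\eta_{x-1})F_x$, where $\eta_y\in\{0,1\}$ is the occupation of the site $y$. So the bounded function $u$ solves the backward equation of a random walk, and $u_t(0)=\E\,u_0(-W)$, where $W$ is the difference of independent Poisson random variables with means $t$ and $qt$.

We have $u_0(x)=0$ for $x\ge1$. For $x=1-L\le0$, Proposition \ref{prop:moments} gives
$$
u_0(x)=m(L)-q^{\min(K,L)}\le q^{\max(K,L)}.
$$
Hence $q^{-K}u_t(0)\le\Prob(W<2K)+q^K$. This tends to $0$ by Chebyshev's inequality, because $\E\, W=\eps t\sim4K$ and $\Var\, W\le2t=o(K^2)$.
\end{proof}

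\end{document}
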